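\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{One Blocking Flow for Dynamic-Oracle Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Blikstad,
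Mukhopadhyay, Nanongkai, and Tu [STOC'23] on matroid problems with a dynamic
rank oracle. All three of its bounds come from one deterministic blocking-flow
algorithm and one search tree. Below, $n$ is the size of a ground set and $r$
bounds the ranks.

\paragraph{Matroid intersection and union.} We obtain $\tO(n\sqrt r)$ time and
dynamic rank queries for intersection, and $\tO((n+r\sqrt r)\cdot\poly(k))$ for
the union of $k$ matroids. The proof uses neither augmenting sets nor a
dynamically maintained basis.

\paragraph{$k$-fold matroid union.} If exchanges between the $k$ independent
sets are allowed only along a de Bruijn graph, the same algorithm runs in
$\tO(n+\min(n,kr)^{3/2})$ time and dynamic rank queries. This sharpens the
original bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bipartite matching, colorful spanning trees, and disjoint spanning trees are all
instances of matroid intersection or union. A matroid algorithm with few oracle
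queries need not be fast on these instances, since even writing down a query may
take linear time. Blikstad, Mukhopadhyay, Nanongkai, and Tu~\cite{BMNT23}
proposed a model that accounts for this cost, and designed fast algorithms in it.
This paper gives a simpler route to their bounds.

\paragraph{Matroid Problems.}
\emph{Matroid intersection} asks for a largest set that is independent in two
matroids with the same ground set. \emph{Matroid union} asks for disjoint sets
of largest total size, one independent in each of $k$ given matroids, whose
ground sets may differ. In \emph{$k$-fold matroid union} the $k$ matroids are
identical. We write $n$ for the largest ground-set size and $r$ for the largest
rank among the input matroids.

\paragraph{Dynamic Oracle.}
Each matroid is accessed as follows.

\begin{definition}[Dynamic rank oracle~\cite{BMNT23}]
The oracle keeps a list of \emph{query-sets}, which initially contains only
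$\emptyset$. One operation either reports the rank of a listed set, or appends a
copy of any listed set with one element inserted or deleted.
\end{definition}

All running times below include the number of oracle operations, and $\tO$ hides
factors polylogarithmic in $n$ and $k$.

\paragraph{Algorithms.} We prove the following.

\begin{theorem}\label{thm:main}
In the dynamic-rank-oracle model, there are deterministic algorithms for
\begin{enumerate}[(I),noitemsep]
\item $k$-fold matroid union in $\tO(n+\min(n,kr)^{3/2})$ time,
\item matroid union in $\tO(k^2n+k^{7/2}r^{3/2})$ time, and
\item matroid intersection in $\tO(n\sqrt r)$ time.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite[Theorem~1.4]{BMNT23}. Part (III) is the
same, part (II) makes the factor $\poly(k)$ explicit, and part (I) improves on
the bound $\tO(n+kr\sqrt{\min(n,kr)}+k\min(n,kr))$. We do not revisit the lower
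bounds or the independence-oracle results of that paper.

\paragraph{Related Work.}
In the traditional model, where any set can be queried at unit cost,
$\tO(n\sqrt r)$ rank queries for intersection are due to Chakrabarty, Lee,
Sidford, Singla, and Wong~\cite{CLSSW19}. In that model Quanrud~\cite{Qua24}
attains the bound in (I) with independence queries, and Terao~\cite{Ter23} treats
the union of distinct matroids. Blikstad and Tu~\cite{BT25} and Huang and
Kobayashi~\cite{HK26} give simple auction algorithms for approximate
intersection. The former also work with a dynamic oracle but do not yield (III),
and the latter are stated for traditional oracles. We know of no earlier proof of
the three dynamic bounds other than that of~\cite{BMNT23}.

\subsection{Techniques}

The proof in~\cite{BMNT23} has a separate blocking-flow algorithm for each of the
three problems. It imports Cunningham's lemmas on shortest augmenting
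paths~\cite{Cun86} and four theorems on augmenting sets~\cite{CLSSW19}. It also
builds two kinds of search trees with batched updates, and a two-level data
structure for maintaining a basis. Our proof imports only elementary facts about
span and duality, and differs in three ways.

\paragraph{Fixed Spans in Place of Augmenting Sets.}
During a phase, the part of each independent set that lies within a given
distance of the source keeps its span. Each layer can therefore do its exchanges
in a private set, and the basis exchange property proves correctness. The phase
framework is that of~\cite{HK73,GS85,Cun86}, and invariants on the spans of level
sets appear in matroid push-relabel~\cite{FM12,Qua24}. Searching for an exchange
by bisection is due to~\cite{Ngu19,CLSSW19}. From~\cite{BMNT23} we take the tree
of query-sets, the idea of showing it only the exchanges of its own layer, and
the balance between searches and updates.

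\paragraph{A Sparse Color Graph in Place of a $k$-Fold Algorithm.}
For identical matroids we let an element move to only two of the $k$ sets. This
is a variant of cyclic scanning~\cite{RT85,GW92}, in which the elements of one
set are tested against the next set. We replace the cycle by a generalized de
Bruijn graph~\cite{II81}, whose diameter is logarithmic. We have not seen this
choice used for matroid union before.

\paragraph{A Greedy Pass in Place of a Dynamic Basis.}
For union, we discard all but $\poly(k)\cdot\tO(r)$ elements before the first
phase. Greedy sparsification of a single matroid is due to Karger~\cite{Kar98};
see also~\cite{Qua24}. We give a short proof that covers distinct matroids too.

\subsection{Organization}

Section~\ref{sec:overview} is an overview and Section~\ref{sec:prelim} fixes
notation. Section~\ref{sec:tree} gives the search tree, Section~\ref{sec:union}
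the algorithm, and Section~\ref{sec:sparse} the greedy pass.
Section~\ref{sec:main} derives Theorem~\ref{thm:main}, and
Section~\ref{sec:open} lists open problems.

\section{Technical Overview}\label{sec:overview}

We solve matroid union; intersection follows by dualizing one matroid. Suppose
that there are $N$ elements and at most $p$ augmentations to make, and that each
element may move to only a constant number of the independent sets.

A phase sorts the elements into layers by breadth-first search from the uncovered
ones. Let $d$ be the length of a shortest augmenting path. A depth-first search
then tries to move each uncovered element into layer~$1$, by evicting an element
into layer~$2$, and so on. An element that cannot move is not tried again. The
phase increases $d$, and only $\tO(p/d)$ augmentations remain when it starts. So
there are $\tO(\sqrt p)$ phases, and the paths have total length $\tO(p)$.

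With block size $b$, our tree finds an element to evict in $\tO(b)$ time and
performs all the exchanges of a path in $O(d+N/b)$ time. We take
$b=\lceil\sqrt p/d\rceil$. A phase then costs $\tO(N+N\sqrt p/d)$, plus
$\tO(N/\sqrt p)$ per unit of path length. The total is $\tO(N\sqrt p)$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matroids.}
We write $W-x+y$ for $(W\setminus\{x\})\cup\{y\}$. A set $X$ \emph{spans} $y$,
written $y\in\spn(X)$, if adding $y$ to $X$ does not raise its rank. Given the
query-set $X$, this is tested in $O(1)$ time. If $X\subseteq\spn(Y)$, then
$\spn(X)\subseteq\spn(Y)$ and $\rank(X)\le\rank(Y)$.

Let $W$ be independent and $y\in\spn(W)$. The \emph{support} $C(y,W)$ is $\{y\}$
if $y\in W$, and otherwise is the unique circuit of $W+y$ with $y$ removed. The
following facts are standard (see, e.g., \cite[Chapter~39]{Sch03}).

\begin{fact}\label{fact:basic}
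Let $W$ be independent, $X\subseteq W$, and $y\in\spn(W)$.
\begin{enumerate}[(a),noitemsep]
\item $X$ spans $y$ if and only if $C(y,W)\subseteq X$.
\item If $x\in C(y,W)$, then $W-x+y$ is independent and has the same span as $W$.
\item If $X'$ is independent and $\spn(X')=\spn(X)$, then
$(W\setminus X)\cup X'$ is independent and has the same span as $W$.
\end{enumerate}
\end{fact}

\paragraph{Packings and Certificates.}
Let $\cM_0,\dots,\cM_{k-1}$ be matroids on a common ground set $U$. A subscript
$i$ on $\rank$, $\spn$, or $C$ refers to $\cM_i$. A \emph{packing} consists of
disjoint sets $S_0,\dots,S_{k-1}$, with $S_i$ independent in $\cM_i$. We write
$S$ both for the packing and for the union of its sets, and we call the elements
of $U\setminus S$ \emph{uncovered}. Let $\OPT$ be the largest possible $|S|$.

For any $A\subseteq U$ we have $\OPT\le|U\setminus A|+\sum_i\rank_i(A)$. If $A$
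contains all uncovered elements, then $|S|=|U\setminus A|+\sum_i|S_i\cap A|$, and
so
\begin{equation}\label{eq:dual}
\OPT-|S|\ \le\ \sum_i\bigl(\rank_i(A)-|S_i\cap A|\bigr).
\end{equation}
A \emph{certificate} for $S$ is a set $Z\supseteq U\setminus S$ with
$Z\subseteq\spn_i(S_i\cap Z)$ for all $i$. By~\eqref{eq:dual}, a packing with a
certificate is optimal.

\section{Binary Search Tree}\label{sec:tree}

Our only data structure maintains an independent set $W$ and a subset
$L\subseteq W$ of \emph{live} elements.

\begin{lemma}\label{lem:tree}
Given the query-set $W$, a set $L\subseteq W$ of size $m\ge1$, and an integer
$b\ge1$, one can build in $\tO(m)$ time a data structure with the following
operations.
\begin{itemize}[noitemsep]
\item $\textsc{Find}(y)$, for $y\in\spn(W)$: return an element of
$C(y,W)\cap L$ in $\tO(b)$ time, or report in $O(1)$ time that there is none.
\item $\textsc{Kill}(x)$, for $x\in L$: remove $x$ from $L$, but not from $W$, in
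$\tO(1)$ time.
\item $\textsc{Swap}(x,y)$, for $x\in L$ and $y\notin W$ with $W-x+y$
independent: replace $x$ by $y$ in both $W$ and $L$, in $O(1+m/b)$ time.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $L$ into $\lceil m/b\rceil$ blocks of size at most $b$, and make them the
leaves of a balanced binary tree. Let $L_v$ be the set of live elements below
node $v$, and keep the query-set $Q_v=W\setminus L_v$. The root's set is obtained
from $W$ by $m$ deletions, and a child's set from its parent's by inserting the
elements below its sibling. This takes $\tO(m)$ time.

By Fact~\ref{fact:basic}(a), $C(y,W)$ meets $L_v$ if and only if
$y\notin\spn(Q_v)$. \textsc{Find} applies this test at the root and, if it
succeeds, descends to a leaf $v$ where it succeeds. It then inserts the elements
of $L_v$ into a copy of $Q_v$ until $y$ is spanned. The last one inserted lies in
$C(y,W)$. $\textsc{Kill}(x)$ inserts $x$ into $Q_v$ for each $v$ on the path from
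the block of $x$ to the root. $\textsc{Swap}(x,y)$ puts $y$ in the place of $x$
in its block, and replaces $x$ by $y$ in $Q_v$ for each $v$ off that path.
\end{proof}

\section{Matroid Union}\label{sec:union}

This section proves the statement behind all three parts of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:core}
Let $\cM_0,\dots,\cM_{k-1}$ be matroids on a set $U$ of size $N$. Let $q=2$ if
they are given as $k$ copies of one matroid, and $q=k$ otherwise. Given an
integer $1\le p\le N$ with $\OPT-\rank_0(U)\le p$, it takes
$\tO((qN+k)\sqrt p)$ time to find a packing $S$ that has a certificate and in
which $S_0$ is a basis of $\cM_0$.
\end{theorem}

\paragraph{Color Graph.}
We call $0,\dots,k-1$ \emph{colors}. The \emph{color graph} has an arc from $i$
to each member of
\[
\Gamma(i)=\{(qi+a)\bmod k\ :\ 0\le a<q\}.
\]
For $q=k$ it is complete, with loops. Let $D\le1+\log_2k$ be the least positive
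integer with $q^D\ge k$. The walks of length $D$ from $i$ end at the colors
$(q^Di+a)\bmod k$ for $0\le a<q^D$. Hence any color reaches any color by a walk
of length exactly $D$.

\subsection{Building Distance Layers}

Fix a packing $S$. The elements of $S_i$ have color $i$, and the uncovered
elements have color $0$. The \emph{targets} of an element of color $c$ are the
colors in $\Gamma(c)$. An element $y$ is \emph{free} if $y\notin\spn_i(S_i)$ for
some target $i$ of $y$. Set $Z_0=U\setminus S$ and, as long as $Z_j$ has no free
element,
\[
Z_{j+1}=Z_j\ \cup\bigcup_{y\in Z_j}\ \bigcup_{i\text{ a target of }y}C_i(y,S_i).
\]
If $Z_j$ is the first of these sets with a free element, the \emph{depth} of $S$
is $d=j+1\le N$. If there is no such set, $d=\infty$. For $0\le j<d$ put
\[
F_{i,j}=\spn_i(S_i\cap Z_j).
\]

\begin{lemma}\label{lem:bfs}
The depth $d$ and the differences between consecutive sets $Z_j$ can be computed
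in $\tO(qN+k)$ time.
\end{lemma}

\begin{proof}
Build the tree of Lemma~\ref{lem:tree} on each nonempty $S_i$, with $L=S_i$ and
$b=1$. Given $Z_j$, test whether one of its new elements is free. If none is,
then for each new element $y$ and each target $i$, repeatedly call
$\textsc{Find}(y)$ in the tree of $S_i$, adding the result to $Z_{j+1}$ and
killing it. Stop with $d=\infty$ if nothing is added. Each element is found at
most once and is tested against at most $q$ targets.
\end{proof}

The next lemma is the only place in this section where the two cases of
Theorem~\ref{thm:core} are argued separately.

\begin{lemma}\label{lem:walk}
Let $y\in Z_j$, and suppose a walk of length $\ell\ge1$ leads from the color of
$y$ to $i$. If $j+\ell<d$, then $y\in F_{i,j+\ell}$.
\end{lemma}

\begin{proof}
For $\ell=1$ this is the definition of $Z_{j+1}$. If the color graph is complete,
then $i$ is a target of $y$, so $y\in F_{i,j+1}\subseteq F_{i,j+\ell}$. Otherwise
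the matroids are identical. For an arc $c\to c'$ and $h+1<d$, the case $\ell=1$
gives $S_c\cap Z_h\subseteq F_{c',h+1}$. Taking spans gives
$F_{c,h}\subseteq F_{c',h+1}$, and we apply this along the walk.
\end{proof}

\begin{lemma}\label{lem:gap}
If $d=\infty$, then $S$ has a certificate. If $d<\infty$ and $S_0$ is a basis of
$\cM_0$, then $d\cdot(\OPT-|S|)\le2Dp$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:walk} gives $Z_j\subseteq F_{i,j+D}$ for every color $i$ whenever
$j+D<d$. So if $d=\infty$, then $\bigcup_jZ_j$ is a certificate.

Let $d<\infty$ and $g=\OPT-|S|$. For $j+2D<d$, apply~\eqref{eq:dual} to
$A=Z_j\cup(S_0\cap Z_{j+D})$. The term $i=0$ vanishes, because
$S_0\cap A=S_0\cap Z_{j+D}$ spans $A$ in $\cM_0$. For $i\ne0$ we have
$S_i\cap A=S_i\cap Z_j$ and $A\subseteq Z_{j+D}\subseteq F_{i,j+2D}$, so the term
is at most $|S_i\cap(Z_{j+2D}\setminus Z_j)|$. Thus
\[
g\le\bigl|(S\setminus S_0)\cap(Z_{j+2D}\setminus Z_j)\bigr|.
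\]
The choices $j=0,2D,4D,\dots$ give $w=\lfloor(d-1)/(2D)\rfloor$ disjoint sets on
the right. Therefore $(w+1)g\le|S\setminus S_0|+g=\OPT-\rank_0(U)\le p$, and
$w+1\ge d/(2D)$.
\end{proof}

\subsection{Blocking Flow}

One phase of the algorithm does the following.

\begin{lemma}\label{lem:phase}
Given a packing $S$ of depth $d<\infty$ and an integer $b\ge1$, one can find a
packing $S'$ of depth greater than $d$ with $|S'_i|\ge|S_i|$ for all $i$. With
$u=|S'|-|S|$, the running time is
\[
\tO\bigl(k+(N+ud)(q+b)+uN/b\bigr).
\]
\end{lemma}

We first use it to finish the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Start with a greedily chosen basis $S_0$ of $\cM_0$ and all other $S_i$ empty.
While the depth $d$ is finite, apply Lemma~\ref{lem:phase} with
$b=\lceil\sqrt p/d\rceil$. No set shrinks, so $S_0$ is always a basis. The final
packing has a certificate by Lemma~\ref{lem:gap}.

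Since $b\le1+\sqrt p/d$, $1/b\le d/\sqrt p$, and $1\le\sqrt p\le N/\sqrt p$, a
phase costs
\begin{equation}\label{eq:cost}
\tO\Bigl(qN+k+\frac{N\sqrt p}{d}+ud\cdot\frac{qN}{\sqrt p}\Bigr).
\end{equation}
The depth strictly increases, so $\sum1/d\le1+\ln N$ over all phases. Each phase
has $u\ge1$, by the same increase in depth and the observation below that $u=0$
forces $S'=S$. At most $\sqrt{Dp}$ phases have $d\le\sqrt{Dp}$, and by
Lemma~\ref{lem:gap} at most $2\sqrt{Dp}$ phases follow them. Finally, a phase that
starts with $\OPT-|S|=g\le p$ satisfies
\[
ud\ \le\ 2Dp\cdot\frac ug\ \le\
2Dp\Bigl(\frac1g+\frac1{g-1}+\dots+\frac1{g-u+1}\Bigr),
\]
so $\sum ud\le2Dp(1+\ln p)$. Summing~\eqref{eq:cost} gives
$\tO((qN+k)\sqrt p)$.
\end{proof}

We turn to the phase itself. The symbols $S_i$, $Z_j$, and $F_{i,j}$ keep the
values they have at its start, and we set $Z_d=U$. The elements are held in
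\emph{buckets}, which change during the phase. Layer $0$ has the single bucket
$B_{0,0}$, initially $Z_0$. For $1\le j\le d$, layer $j$ has a bucket $B_{i,j}$
for each color $i$, initially $S_i\cap(Z_j\setminus Z_{j-1})$. With it goes the
private set
\[
W_{i,j}=(S_i\cap Z_{j-1})\cup B_{i,j}.
\]
The first part of $W_{i,j}$ is frozen: it ignores exchanges in other layers.
Every element in a bucket is initially live, and stays live until it is marked
dead. The phase is Algorithm~\ref{alg:phase}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\caption{Blocking flow}\label{alg:phase}
\ForEach{$y\in Z_0$}{
  \lIf{$\textsc{Move}(y,0,0)$}{remove $y$ from $B_{0,0}$}
}
\Return the sets $S'_i=B_{i,1}\cup\dots\cup B_{i,d}$\;
\BlankLine
\Fn{$\textsc{Move}(y,c,j)$, for a live $y\in B_{c,j}$}{
  \ForEach{$i\in\Gamma(c)$}{
    \eIf{$j=d-1$}{
      \lIf{$y\notin\spn_i(W_{i,d})$}{add $y$ to $B_{i,d}$ and \Return true}
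    }{
      \While{$C_i(y,W_{i,j+1})$ contains a live element $x$ of $B_{i,j+1}$}{
        \If{$\textsc{Move}(x,i,j+1)$}{
          replace $x$ by $y$ in $B_{i,j+1}$ and \Return true\;
        }
      }
    }
  }
  mark $y$ dead and \Return false\;
}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
The buckets change only when a chain of $d$ successful calls unwinds. Such a
chain takes one element from each of the layers $0,\dots,d-1$ and moves it to the
next layer, along an arc of the color graph. So the buckets partition $U$ between
chains, no bucket outside layer $0$ shrinks, and dead elements never move. There
are exactly $u$ chains; in particular, $u=0$ forces $S'=S$.

\paragraph{The output is a packing.}
Two invariants hold.
\begin{enumerate}[(A),noitemsep]
\item If $y\in B_{c,j}$, $i\in\Gamma(c)$, and $j+1<d$, then $y\in F_{i,j+1}$.
\item $W_{i,j}$ is independent in $\cM_i$. Its span equals $F_{i,j}$ if $j<d$,
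and only grows if $j=d$.
\end{enumerate}
For (A), say $y$ started in layer $h$. Its moves, followed by the arc $c\to i$,
form a walk of length $j+1-h$ from its original color. So Lemma~\ref{lem:walk}
applies.

Invariant (B) holds initially, and together with (A) it shows that the supports
in the algorithm are defined. Additions to $B_{i,d}$ clearly preserve it. Suppose
$x$ is replaced by $y$ in $B_{i,j+1}$. The call $\textsc{Move}(x,i,j+1)$ has not
changed the set $W_{i,j+1}$, so $x$ is still in the support of $y$. Since $x\ne y$,
we have $y\notin W_{i,j+1}$. Thus the frozen part stays disjoint from the bucket,
the new set is $W_{i,j+1}-x+y$, and Fact~\ref{fact:basic}(b) applies.

At the end of the phase we also have, for $1\le j\le d$:
\begin{enumerate}[(A),resume]
\item $B_{i,1}\cup\dots\cup B_{i,j}$ is independent in $\cM_i$ and has the same
span as $W_{i,j}$.
\end{enumerate}
For $j=1$ the two sets are equal. For $j>1$, induction and (B) show that
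$B_{i,1}\cup\dots\cup B_{i,j-1}$ is a basis of $F_{i,j-1}$. By
Fact~\ref{fact:basic}(c), it can replace the frozen part of $W_{i,j}$. The case
$j=d$ shows that $S'$ is a packing.

\paragraph{The depth increases.}
Consider the final buckets. For $0\le j<d$, let $Y_j$ consist of all elements in
layers before $j$ and the dead elements in layer $j$. Let $Y_d=U$. These sets
increase with $j$, and $Y_0=U\setminus S'$. We claim that
\begin{equation}\label{eq:closed}
y\in\spn_i(S'_i\cap Y_{j+1})\quad
\text{for all $j<d$, all $y\in Y_j$, and all targets $i$ of $y$ under $S'$.}
\end{equation}
There are three cases.
\begin{itemize}[noitemsep]
\item $y$ is in a layer $h<j$. By (A), $y\in F_{i,h+1}$. By (B) and (C), it is
spanned by $B_{i,1}\cup\dots\cup B_{i,h+1}$, which lies in $Y_{j+1}$.
\item $y$ is dead in layer $j=d-1$. Then $y\in\spn_i(W_{i,d})=\spn_i(S'_i)$ by
(B) and (C).
\item $y$ is dead in layer $j<d-1$. When its loop for $i$ ended, $y$ was spanned
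by $S_i\cap Z_j$ together with dead elements of $B_{i,j+1}$. These dead elements
have not moved, so they lie in $S'_i\cap Y_{j+1}$. By (B) and (C), $S_i\cap Z_j$
has the same span as $B_{i,1}\cup\dots\cup B_{i,j}\subseteq S'_i\cap Y_{j+1}$.
\end{itemize}
By~\eqref{eq:closed} and Fact~\ref{fact:basic}(a), no element of $Y_j$ is free
under $S'$, and its supports at its targets lie in $Y_{j+1}$. By induction, for
every $j<d$ the set $Z'_j$ built from $S'$ lies in $Y_j$ and has no free element.
Hence $S'$ has depth greater than $d$.

\paragraph{Running time.}
Compute the layers by Lemma~\ref{lem:bfs}. Inserting the elements of each $S_i$
in order of layers produces all initial query-sets $W_{i,j}$ in $\tO(N+k)$ time.
For each nonempty bucket in layers $1,\dots,d-1$, build the tree of
Lemma~\ref{lem:tree} on $W_{i,j}$ with $L=B_{i,j}$. This takes $\tO(N)$ time in
total. Empty buckets in these layers stay empty and are not stored.

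A failed call kills its element, so at most $N$ calls fail. Exactly $ud$ calls
succeed. We charge each call $\tO(b)$ for the \textsc{Find} that produced its
argument, and $\tO(q)$ for its own unsuccessful \textsc{Find}s, span tests, and
\textsc{Kill}. Each chain makes one \textsc{Swap} in each of $d-1$ different
buckets, which costs $O(d+N/b)$ in total. Adding these up gives the stated bound.
\end{proof}

\section{Sparsification}\label{sec:sparse}

For matroid union, one greedy pass makes $N$ small.

\begin{lemma}\label{lem:sparse}
Let $\cM_0,\dots,\cM_{k-1}$ be matroids on $U$ of rank at most $r$. Let
$\kappa=1$ if they are given as copies of one matroid, and $\kappa=k$ otherwise.
In $\tO(\kappa|U|+k)$ time one can find $X\subseteq U$ with
$|X|=\tO(\kappa kr)$, such that any packing that has a certificate for the
matroids restricted to $X$ is optimal on $U$.
\end{lemma}

\begin{proof}
Let $t=\lfloor k\ln|U|\rfloor+2$, and start with empty sets $X_1,\dots,X_t$. Say
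that $X_j$ \emph{absorbs} $y$ if it spans $y$ in all $k$ matroids. Scan $U$, and
put each element into the first $X_j$ that does not absorb it. If there is no
such set, discard the element. Let $X=\bigcup_jX_j$.

At all times, $X_j$ absorbs every element of $X_{j+1},\dots,X_t$ and every
discarded element. So the sets absorbing a given element form a prefix of the
list, and binary search places an element in $\tO(\kappa)$ time. Each insertion
into $X_j$ raises its rank in one of $\kappa$ matroids, so $|X_j|\le\kappa r$.

Let $S$ be a packing on $X$ with certificate $Z\subseteq X$. Put
$E_j=(X_j\cup\dots\cup X_t)\setminus Z$, and note that $E_j\subseteq S$. In
$\cM_i$, the set $S_i\cap Z$ spans $Z$, and $X_j$ spans $E_j$. So the independent
set $S_i\cap(Z\cup E_j)$ is spanned by $(S_i\cap Z)\cup(X_j\setminus Z)$.
Comparing sizes, for $j<t$,
\[
|S_i\cap E_j|\ \le\ |X_j\setminus Z|\ =\ |E_j|-|E_{j+1}|.
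\]
Summing over $i$ gives $|E_{j+1}|\le(1-1/k)|E_j|$, and hence
$|E_t|\le|U|e^{-(t-1)/k}<1$. Thus $X_t\subseteq Z$. It follows that
$S_i\cap Z$ spans every discarded element in $\cM_i$, for each $i$. So
$Z\cup(U\setminus X)$ is a certificate for $S$ on $U$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rank of an input matroid can be computed in $O(n)$ time. We assume $r\ge1$,
since otherwise the answer is empty.

\paragraph{(I) $k$-fold union.}
At most $n$ sets of a packing are nonempty, so we may assume $k\le n$. Then
$\rho=\min(n,kr)\ge k$. Lemma~\ref{lem:sparse} takes $\tO(n)$ time and leaves
$N=\tO(\rho)$ elements. Theorem~\ref{thm:core}, with $q=2$ and $p=N$, takes
$\tO(\rho^{3/2})$ time.

\paragraph{(II) Union.}
Extend each matroid by loops to the union of the ground sets, which has at most
$kn$ elements. Lemma~\ref{lem:sparse} takes $\tO(k^2n)$ time and leaves
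$N=\tO(k^2r)$ elements. Theorem~\ref{thm:core}, with $q=k$ and $p=\min(N,kr)$,
takes $\tO(k^{7/2}r^{3/2})$ time.

\paragraph{(III) Intersection.}
We use Edmonds' reduction to union~\cite{Edm70}. Let the input matroids be $\cM$
and $\cM_1$, on $U$. Let $\cM_0$ be the dual of $\cM$. Its bases are the
complements of the bases of $\cM$, and
\[
\rank_0(A)=|A|+\rank_{\cM}(U\setminus A)-\rank_{\cM}(U).
\]
After building the query-set $U$ once, we simulate each operation on $\cM_0$ in
$O(1)$ time by storing complements. Since $\OPT-\rank_0(U)\le\rank_1(U)\le r$,
Theorem~\ref{thm:core} applies with $k=q=2$ and $p=r$. In $\tO(n\sqrt r)$ time it
returns an optimal packing $(S_0,S_1)$ in which $U\setminus S_0$ is a basis of
$\cM$. So $S_1\subseteq U\setminus S_0$ is a common independent set. Conversely,
let $I$ be any common independent set, and extend it to a basis $B$ of $\cM$.
Then $(U\setminus B,I)$ is a packing of size $|S_0|+|I|$, so $|I|\le|S_1|$.
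\end{proof}

The sharper bound in (I) has the following consequence. The corresponding bounds
in~\cite{BMNT23} are $\tO(n^{3/2}+n^2/r)$ for packing and
$\tO(\alpha r\sqrt n+\alpha n)$ for covering by $\alpha$ sets.

\begin{corollary}[Packing and covering]
For a loopless matroid on $n\ge1$ elements, a largest family of disjoint bases
and a smallest partition into independent sets can both be found in
$\tO(n^{3/2})$ time.
\end{corollary}

\begin{proof}
Use binary search over $1\le k\le n$, testing by (I) whether $\OPT=kr$ or
$\OPT=n$, respectively.
\end{proof}

\section{Open Problems}\label{sec:open}

Lemma~\ref{lem:walk} allows a sparse color graph only when the matroids are
identical. Can the union of $k$ distinct matroids on a common ground set be found
in $\tO(kn+(kr)^{3/2})$ time? The question from~\cite{BMNT23} of beating
$\tO(n\sqrt r)$ for intersection is not affected by our argument.

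\end{document}
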